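\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}[Theorem]
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Xiao's conjecture in even genus]
{Counterexamples in every even genus to \\
Xiao's conjecture on the relative irregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f : X \to B$ be a non-isotrivial fibration of a complex surface by curves
of genus $g$, and $q_f = q(X) - g(B)$ its relative irregularity. Xiao proved
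that $q_f \leq (g+1)/2$ if $B$ is rational, and conjectured the same bound for
every $B$. Sporadic counterexamples of small genus led to the modified
conjecture $q_f \leq \lceil (g+1)/2 \rceil$. We show that the original
conjecture fails in every even genus $g \geq 4$, so that the modified bound
cannot be lowered for any $g \geq 3$. For every even $g \geq 8$ we construct
explicit fibrations over an elliptic curve with $q_f = g/2+1$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\renewcommand{\theTheorem}{\Alph{Theorem}}

We work over the field of complex numbers.

Let $f : X \to B$ be a {\em fibration of genus $g \geq 2$}, that is, a
surjective morphism from a smooth projective surface to a smooth projective
curve whose general fiber is a connected curve of genus $g$. We call $f$
{\em isotrivial} if its general fibers are isomorphic to one another. The
{\em relative irregularity} of $f$ is
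\[
q_f = q(X) - g(B),
\]
where $q(X) = h^1(X,\OO_X)$. It is the dimension of the fixed part of the
family of Jacobians of the fibers. Let $Q(g)$ denote the maximum of $q_f$ over
all non-isotrivial fibrations of genus $g$.

Xiao proved that $Q(g) \leq (5g+1)/6$ in \cite{XiSlope}. In \cite{XiPencil} he
proved that a non-isotrivial fibration over $\PP^1$ satisfies
\begin{equation}
\tag{X}
q_f \leq \frac{g+1}{2},
\end{equation}
and he conjectured that (X) holds over any base. The bound (X) is attained in
every odd genus. Pirola \cite{Pi} found a counterexample with $(g,q_f) = (4,3)$,
and Albano and Pirola \cite{AP} found others with $(g,q_f) = (6,4)$ and
$(10,6)$. These examples arise from positive-dimensional fibers of Prym maps inlow genus, and all of them have $q_f = g/2+1$. Accordingly, Barja,
Gonz\'alez-Alonso and Naranjo \cite{BGN} proposed the {\em modified Xiao
conjecture}
\begin{equation}
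\tag{X$'$}
q_f \leq \left\lceil \frac{g+1}{2} \right\rceil ,
\end{equation}
and proved it when the general fiber has maximal Clifford index.

The two bounds differ exactly when $g$ is even. As far as we know, $4$, $6$ and
$10$ are the only genera in which they have been told apart. This leaves the
following problem:

\begin{Problem}
\label{prob:intro}
Does (X) hold in all sufficiently large genera, or is the correction (X$'$)
needed for infinitely many $g$? More precisely, for which $g$ does (X) fail
with $q_f \geq g/2+1$, $g$ even?
\end{Problem}

\noindent
The answer is that this happens for every even $g \geq 4$. The main step is the
following construction.

\begin{Theorem}[cf. Theorem~\ref{thm:main}]
\label{thm:main:intro}
Let $g \geq 8$ be an even integer and $B$ the elliptic curve $y^2 = x^3+1$.
Then there is a non-isotrivial fibration $f : X \to B$ of genus $g$ with
\[
q_f = \frac{g}{2} + 1 .
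\]
The surface $X$ is minimal of general type, with $K_X^2 = 24g-36$ and
$\chi(\OO_X) = 3g-6$.
\end{Theorem}

Together with the known examples, this gives the next two corollaries. The
first solves Problem~\ref{prob:intro}. The second shows that the rationality of
the base in Xiao's theorem cannot be relaxed to any other value of its genus.

\begin{Corollary}[cf. Corollary~\ref{cor:all:genera}]
We have $Q(g) \geq \lceil (g+1)/2 \rceil$ for all $g \geq 3$. In particular,
\textup{(X)} fails in every even genus $g \geq 4$.
\end{Corollary}

\begin{Corollary}[cf. Corollary~\ref{cor:base}]
Let $g \geq 8$ be even and let $b \geq 0$. Then \textup{(X)} holds for all
non-isotrivial fibrations of genus $g$ over curves of genus $b$ if and only if
$b = 0$.
\end{Corollary}

There is also a consequence for slope inequalities. For a relatively minimal
and not locally trivial fibration, put $\chi_f = \deg f_*\omega_{X/B}$. Barja and
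Stoppino \cite{BS} conjectured that
\begin{equation}
\tag{BS}
K_{X/B}^2 \geq \frac{4(g-1)}{g-q_f}\, \chi_f \qquad \text{whenever $q_f < g-1$.}
\end{equation}
Lu and Zuo \cite{LZ} gave counterexamples with $g$ odd and $q_f = (g+1)/2$. Our
surfaces provide counterexamples of even genus.

\begin{Corollary}[cf. Corollary~\ref{cor:slope}]
The inequality \textup{(BS)} fails in every even genus $g \geq 8$.
\end{Corollary}

We prove no new upper bound for $Q(g)$, and (X$'$) itself is not settled here.
By the above results it is equivalent, for non-isotrivial fibrations of genus
at least $3$, to an affirmative answer to the following question:

\begin{Question}
Is $Q(g) = \lceil (g+1)/2 \rceil$ for all $g \geq 3$?
\end{Question}

\medskip
Let us describe the construction. Let $E$ be the curve $y^2 = x^3+1$, and
consider the double covers
\[
N_t : \ z^2 = x(y-t)
\]
of $E$. These are the genus $4$ curves $z^6 = (y^2-1)(y-t)^3$ of Forni and
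Matheus \cite{FM}. Their Jacobians are known to have a constant part of
dimension $3$ (see also \cite{Mol}), so the Prym variety of $N_t \to E$ has a
constant part of dimension $2$.

What we exploit is that only three of the six branch points of $N_t \to E$ move
with $t$. Take any double cover $C \to E$ which is branched at the three
stationary points, and at as many other fixed points as we like. Pulling $N_t$
back to $C$ removes the stationary branch points and doubles the moving ones.
The result is again a double cover $F_t \to C$ with six branch points, so it has
genus $2g(C)+2$. Its Jacobian contains the Jacobian of $C$ as well as the
constant abelian surface above. Hence its constant part has dimension at least
$g(C)+2$, and $g(C)$ can be any integer greater than $2$.

To realize this over an elliptic base and to compute $q_f$ exactly, we build $X$
as a bidouble cover of a blow-up of $E \times E$. The branch curve comes from an
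arrangement of elliptic curves, of a kind going back to Hirzebruch \cite{Hi}.
The constant abelian surface then appears as the superabundance of twelve
points (Proposition~\ref{prop:super}), which we check by hand. In particular,
the proof does not depend on \cite{FM} or \cite{Mol}.

\renewcommand{\theTheorem}{\arabic{section}.\arabic{Theorem}}

\section{Notation, conventions and preliminaries}

Linear and numerical equivalence are denoted by $\sim$ and $\equiv$. For a
divisor $D$ we write $h^i(D)$ and $\chi(D)$ in place of $h^i(\OO(D))$ and
$\chi(\OO(D))$.

\subsection{The relative irregularity and one-forms}

We recall a standard description of $q_f$.

\begin{Lemma}
\label{lem:forms}
Let $f : X \to B$ be a fibration and $F$ a smooth fiber. Then $q_f$ is the rank
of the restriction map $H^0(X,\Omega^1_X) \to H^0(F,\omega_F)$.
\end{Lemma}

\begin{proof}
We have to see that the kernel is $f^*H^0(B,\omega_B)$. Let $\alpha$ be in the
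kernel. As $\alpha$ is closed, its periods vanish on all smooth fibers, so it
restricts to zero on each of them. Hence $\alpha = f^*\beta$ for a rational
one-form $\beta$ on $B$. A pole of $\beta$ would give a pole of $f^*\beta$, so
$\beta$ is holomorphic.
\end{proof}

\subsection{Bidouble covers}

We use the following structure theorem (\cite[\S2]{Ca}, \cite{Pa}).

\begin{Proposition}
\label{prop:bidouble}
Let $Y$ be a smooth projective surface, and let $D_1, D_2, D_3$ be smooth
effective divisors such that $D = D_1+D_2+D_3$ is reduced with normal crossings.
Let $L_1, L_2, L_3$ be divisors with
\[
2L_1 \sim D_2+D_3, \qquad 2L_2 \sim D_1+D_3, \qquad L_3 \sim L_1+L_2-D_3 .
\]
Then there is a finite $(\ZZ/2\ZZ)^2$-cover $\pi : X \to Y$ branched along $D$,
with $X$ smooth, such that
\[
\pi_*\OO_X = \OO_Y \oplus \bigoplus_{i=1}^3 \OO_Y(-L_i)
\qquad\text{and}\qquad
2K_X \sim \pi^*(2K_Y+D).
\]
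For $\{i,j,k\} = \{1,2,3\}$, the morphism $\pi$ factors through the double cover
of $Y$ given by the relation $2L_i \sim D_j+D_k$.
\end{Proposition}

\subsection{The equianharmonic elliptic curve}
\label{subsec:E}

From now on, $E$ is the elliptic curve $y^2 = x^3+1$ with origin $O$ at
infinity. The functions $x$ and $y$ have poles of order $2$ and $3$ at $O$. Fix a
primitive cube root of unity $\zeta$, and let $\rho$ be the automorphism
$(x,y) \mapsto (\zeta x, y)$. Then $y : E \to \PP^1$ is the quotient by $\rho$,
and the fixed points of $\rho$ are
\[
P_0 = O, \qquad P_1 = (0,1), \qquad P_2 = (0,-1).
\]
They form a subgroup of order $3$. We set $T = P_0+P_1+P_2$, and we do not
distinguish between a reduced divisor and its support. Since
$\dv(x) = T - 3O$ and $\dv(y) = E[2] - 4O$, we have
\[
T \sim 3O \qquad\text{and}\qquad E[2] \sim 4O .
\]

\section{An arrangement of six elliptic curves}
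\label{sec:arr}

Let $B$ be a second copy of $E$, and let $p_1 : E \times B \to E$ and
$p_2 : E \times B \to B$ be the projections. We consider the curves
\[
\Gamma_k = \{ (\rho^k(2b), b) \mid b \in B \} \quad (k = 0,1,2), \qquad
\Gamma = \Gamma_0+\Gamma_1+\Gamma_2, \qquad H = T \times B,
\]
and the finite set
\[
\Sigma = \{ (2b,b) \mid b \in B,\ 2b \in T \}.
\]
The set $\Sigma$ consists of twelve points, which lie on twelve different fibers
of $p_2$.

\begin{Lemma}
\label{lem:arr}
\begin{enumerate}
\item
The singular locus of $\Gamma + H$ is $\Sigma$. At each point of $\Sigma$, the
four smooth curves $\Gamma_0, \Gamma_1, \Gamma_2, H$ meet with distinct
tangents.
\item
$H \sim p_1^*(3O)$ and $\Gamma \sim p_1^*(3O) + p_2^*(12O)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) For $k \neq l$, each of the conditions $\rho^k(2b) = \rho^l(2b)$ and
$\rho^k(2b) \in T$ is equivalent to $2b \in T$. The components of $\Gamma+H$ are
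graphs of maps $B \to E$. With respect to the invariant form $dx/y$, their
derivatives are $2\zeta^k$ for $\Gamma_k$ and $0$ for the components of $H$.
These four numbers are distinct.

(2) The first relation follows from $T \sim 3O$. The rational function
$(P,b) \mapsto y(P) - y(2b)$ has divisor
$\Gamma - p_1^*(3O) - 3\,p_2^*(B[2])$, and $B[2] \sim 4O$. This gives the second.
\end{proof}

The next proposition says that $\Sigma$ imposes only ten conditions on a
certain square root of $\OO(\Gamma+H)$.

\begin{Proposition}
\label{prop:super}
Let $M = \OO_{E \times B}(p_1^*(3O) + p_2^*(6O))$, and let $\II_\Sigma$ be the
ideal sheaf of $\Sigma$. Then $h^1(M \otimes \II_\Sigma) = 2$.
\end{Proposition}

\begin{proof}
By the K\"unneth formula $H^1(M) = 0$, so $H^1(M \otimes \II_\Sigma)$ is the
cokernel of the restriction map $r : H^0(M) \to H^0(M|_\Sigma)$. For
$i = 0,1,2$ we put
\[
\Delta_i = \{ b \in B \mid 2b = P_i \}, \qquad
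U = H^0(B, \OO_B(6O)), \qquad U_i = H^0(B, \OO_B(6O-\Delta_i)).
\]
Thus $\Sigma = \bigcup_i \{P_i\} \times \Delta_i$, $\dim U = 6$ and
$\dim U_i = 2$.

\begin{Claim}
The cokernel of $r$ is isomorphic to $U/(U_0+U_1+U_2)$.
\end{Claim}

Since $T \sim 3O$, the image of $H^0(E,\OO_E(3O))$ in
$\bigoplus_i \OO_E(3O)|_{P_i}$ is a plane. Any two of the points $P_i$ impose
independent conditions on $\OO_E(3O)$, so all three coefficients in the equation
of this plane are non-zero. We may therefore trivialize the three fibers so that
the equation is $c_0+c_1+c_2 = 0$. Then the image of
$H^0(M) = H^0(E,\OO_E(3O)) \otimes U$ in $H^0(M|_H) = U^{\oplus 3}$ is the kernel
of the sum map $U^{\oplus 3} \to U$. On the other hand,
$H^0(M|_H) \to H^0(M|_\Sigma)$ is surjective with kernel
$U_0 \oplus U_1 \oplus U_2$, because $6O-\Delta_i$ has positive degree. The claim
follows.

\begin{Claim}
$U_0+U_1+U_2 = \langle x,\ y,\ xy,\ y^2-3 \rangle$.
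\end{Claim}

We have $\Delta_0 = B[2]$. The functions $y$ and $xy$ vanish at the three points
of order $2$, and have poles of order at most $5$ at $O$. Hence
\[
U_0 = \langle y,\ xy \rangle .
\]
The tangent line at $(2,3)$ is $y = 2x-1$, and it meets the curve again at
$(0,-1)$. So $2 \cdot (2,3) = (0,1) = P_1$. Applying $\rho$ and $-1$, and using
$2P_2 = P_1$, we find
\[
\Delta_1 = \{ (2\zeta^k, 3) \}_{k=0,1,2} \cup \{ (0,-1) \}, \qquad
\Delta_2 = \{ (2\zeta^k, -3) \}_{k=0,1,2} \cup \{ (0,1) \}.
\]
Consequently
\[
U_1 = \langle x(y-3),\ (y+1)(y-3) \rangle, \qquad
U_2 = \langle x(y+3),\ (y-1)(y+3) \rangle .
\]
The six generators are $y$, $xy$, $xy \mp 3x$ and $y^2 \mp 2y - 3$, which proves
the claim.

\medskip
The functions $x, y, xy, y^2-3$ have poles of order $2,3,5,6$ at $O$, so they are
linearly independent. Thus the cokernel of $r$ has dimension $6-4 = 2$.
\end{proof}

Let $\sigma : Y \to E \times B$ be the blow-up of $\Sigma$, and let $R$ be the
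sum of the twelve exceptional curves, so that $K_Y \sim R$. For divisors $G$ on
$E$ and $G'$ on $B$, we use the abbreviation
\[
[G, G'] = \sigma^*(p_1^*G + p_2^*G').
\]
The strict transforms of $\Gamma$ and $H$ are
\[
D_1 = \sigma^*\Gamma - 3R \qquad\text{and}\qquad D_3 = \sigma^*H - R .
\]
Finally we set
\[
L_2 = [3O, 6O] - 2R .
\]

\begin{Corollary}
\label{cor:L2}
\begin{enumerate}
\item
The divisor $D_1+D_3$ is smooth, meets $R$ transversally, and is linearly
equivalent to $2L_2$.
\item
$h^1(-L_2) = 2$ and $\chi(-L_2) = 6$.
\item
Let $N \to Y$ be the double cover given by $2L_2 \sim D_1+D_3$. Then $N \to B$ is
a fibration of genus $4$. Every fibration $X \to B$ which admits a surjective
$B$-morphism to $N$ is non-isotrivial.
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) is immediate from Lemma~\ref{lem:arr}.

(2) We have $K_Y+L_2 \sim [3O,6O] - R$. By Serre duality,
\[
h^i(-L_2) = h^{2-i}(K_Y+L_2) = h^{2-i}(E \times B, M \otimes \II_\Sigma).
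\]
So $h^1(-L_2) = 2$ by Proposition~\ref{prop:super}, and
$\chi(-L_2) = 3 \cdot 6 - 12 = 6$.

(3) Let $b \in B$ be general and put $t = y(2b)$. The fiber of $N$ over $b$ is
the double cover of $E$ attached to $\OO_E(3O)$ and the branch divisor
$T + \{y = t\}$. It is the smooth model of $z^2 = x(y-t)$, a connected curve of
genus $4$. Setting $w = xz$, we see that it covers the elliptic curve
\[
w^2 = (y^2-1)(y-t),
\]
whose $j$-invariant is a non-constant function of $t$. A single curve covers
only countably many elliptic curves up to isomorphism, because they are
quotients of its Jacobian. Hence the general fibers of $X \to B$ cannot all be
isomorphic.
\end{proof}

\section{Some fibrations of small or odd genus}

The examples in this section are not new. We include short proofs so that
Corollary~\ref{cor:all:genera} is self-contained. The first is the family of
\cite{FM}, and it has the same invariants as the example of \cite{Pi}. The second
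is a dihedral cover of the kind introduced in \cite{AP}. The third is classical.

\begin{Proposition}
\label{prop:four}
$Q(4) \geq 3$.
\end{Proposition}

\begin{proof}
Take $N \to B$ as in Corollary~\ref{cor:L2}. It is non-isotrivial, and
$q(N) = h^1(\OO_Y) + h^1(-L_2) = 4$.
\end{proof}

\begin{Proposition}
\label{prop:six}
$Q(6) \geq 4$.
\end{Proposition}

\begin{proof}
Let $C$ be a curve of genus $2$. If $p \in C$ is not a Weierstrass point, then
$|3p|$ is a pencil without base points. A non-zero divisor class can be written
as $p-p'$ in at most two ways. So there are only finitely many pairs $p \neq p'$
with $3p \sim 3p'$. For general $p$, the triple cover $C \to \PP^1$ given by
$|3p|$ therefore has one point of total ramification and six simple branch
points, and its monodromy group is $S_3$. Its Galois closure $F_p$ is the
normalization of
\[
\{ (a_1,a_2,a_3) \in C^3 \mid a_1+a_2+a_3 \sim 3p \},
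\]
and $2g(F_p)-2 = -12+4+6 \cdot 3 = 10$. Let $X$ be a resolution of the component
of $\{ (p,a_1,a_2,a_3) \in C^4 \mid a_1+a_2+a_3 \sim 3p \}$ which dominates the
first factor. The first projection is a fibration $f : X \to C$ of genus $6$ with
general fiber $F_p$.

Suppose that $a_1^*\alpha + a_2^*\beta = 0$ on $F_p$, where
$\alpha, \beta \in H^0(C,\omega_C)$. Exchanging $a_2$ and $a_3$ gives
$a_2^*\beta = a_3^*\beta$, and by symmetry all three forms $a_i^*\beta$ are
equal. Their sum is pulled back from a holomorphic form on $\PP^1$, so
$\beta = 0$ and then $\alpha = 0$. By Lemma~\ref{lem:forms}, $q_f \geq 4$.

The pencil $|3p|$ is determined by the map $a_1 : F_p \to C$ and the action of
$S_3$. A fixed curve of genus $6$ has finitely many automorphisms and finitely
many non-constant maps to $C$, whereas there are infinitely many pencils $|3p|$.
Hence $f$ is not isotrivial.
\end{proof}

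\begin{Proposition}
\label{prop:odd}
$Q(2h+1) \geq h+1$ for all $h \geq 1$.
\end{Proposition}

\begin{proof}
Consider the curves $C_1 : v_1^2 = u_1(u_1^2-1)$ and
$C_2 : v_2^2 = u_2(u_2^{2h}-1)$, of genus $1$ and $h$. Resolving the rational
function $u_2/u_1$ on $C_1 \times C_2$, we obtain $f : X \to \PP^1$ with
$q(X) = h+1$. The fiber over a general $t$ is a connected
$(\ZZ/2\ZZ)^2$-cover of the $u_2$-line, branched at $0$, $\infty$, $\pm t$ and the
$2h$-th roots of unity. So it has genus $2h+1$. These branch sets fall into
infinitely many projective equivalence classes, while a fixed curve of genus
$2h+1$ has finitely many automorphisms. Hence $f$ is not isotrivial.
\end{proof}

\section{Proof of the main theorem}

We keep the notation of \S\ref{subsec:E} and \S\ref{sec:arr}.

\begin{Theorem}
\label{thm:main}
For every even integer $g \geq 8$, there is a non-isotrivial fibration
$f : X \to B$ of genus $g$ with $q_f = g/2+1$. The surface $X$ is minimal of
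general type, with $K_X^2 = 24g-36$ and $\chi(\OO_X) = 3g-6$.
\end{Theorem}

\begin{proof}
Choose any set $Z$ of $g-7$ distinct points of $E \setminus T$. The divisor $T+Z$
has even degree $g-4$, so there is a divisor $A$ on $E$ with
\[
2A \sim T+Z, \qquad \deg A = \frac{g}{2} - 2 > 0 .
\]
On $Y$ we consider the following divisors, three of which were introduced in
\S\ref{sec:arr}:
\begin{align*}
D_1 &= \sigma^*\Gamma - 3R, & D_2 &= [Z,0] + R, & D_3 &= [T,0] - R, \\
L_1 &= [A,0], & L_2 &= [3O,6O] - 2R, & L_3 &= [A,6O] - R .
\end{align*}

\begin{Claim}
These divisors satisfy the hypotheses of Proposition~\ref{prop:bidouble}.
\end{Claim}

Since $Z \cap T = \emptyset$, the curve $[Z,0]$ is disjoint from $R$ and from
$D_3$. In particular $D_2$ is smooth. Each $\Gamma_k$ is the graph of an \'etale
map $B \to E$, so $[Z,0]$ meets $D_1$ transversally. By (1) of
Corollary~\ref{cor:L2}, $D_1+D_3$ is smooth and transversal to $R$. Thus
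$D = D_1+D_2+D_3$ is reduced with normal crossings. The relation
$2L_2 \sim D_1+D_3$ is part of the same corollary. Further,
\[
D_2+D_3 = [T+Z,0] \sim 2L_1, \qquad
L_1+L_2-D_3 = [A+3O-T,6O] - R \sim L_3 .
\]
This proves the claim.

\medskip
Let $\pi : X \to Y$ be the resulting cover, and put
$f = p_2 \circ \sigma \circ \pi$. By (2) of Lemma~\ref{lem:arr},
\[
2K_X \sim \pi^*W, \qquad\text{where}\quad W = 2K_Y + D \sim [6O+Z, 12O] - R .
\]

\begin{Claim}
$f$ is a non-isotrivial fibration of genus $g$.
\end{Claim}

On a general fiber of $Y \to B$, the divisors $L_1, L_2, L_3$ have positive
degrees $\deg A$, $3$, $\deg A$. So a general fiber $F$ of $f$ has
$h^0(\OO_F) = 1$. Hence $F$ is connected, and so is $X$. The divisor $W$ has
degree $6+(g-7) = g-1$ on the fibers of $Y \to B$, and $\pi$ has degree $4$.
Therefore $(K_X \cdot F) = 2(g-1)$, that is, $F$ has genus $g$. Since $\pi$
factors through $N$, the fibration $f$ is non-isotrivial by (3) of
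Corollary~\ref{cor:L2}.

\begin{Claim}
$q(X) = g/2+2$ and $\chi(\OO_X) = 3g-6$.
\end{Claim}

We treat the four summands of $\pi_*\OO_X$ in turn. First, $h^1(\OO_Y) = 2$ and
$\chi(\OO_Y) = 0$. Next, the K\"unneth formula gives
\[
h^1(-L_1) = h^1(E,\OO_E(-A)) = \deg A, \qquad \chi(-L_1) = 0 .
\]
By (2) of Corollary~\ref{cor:L2}, $h^1(-L_2) = 2$ and $\chi(-L_2) = 6$. Finally
$K_Y+L_3 \sim [A,6O]$, so Serre duality and the K\"unneth formula give
\[
h^1(-L_3) = 0, \qquad \chi(-L_3) = 6 \deg A .
\]
Adding up, we get $q(X) = 4 + \deg A = g/2+2$ and
$\chi(\OO_X) = 6 + 6\deg A = 3g-6$. As $B$ has genus $1$, it follows that
$q_f = g/2+1$.

\begin{Claim}
$K_X$ is nef and $K_X^2 = 24g-36$.
\end{Claim}

We have $K_X^2 = W^2 = 2 \cdot 12(g-1) - 12 = 24g-36$. Let
$\Phi_1, \ldots, \Phi_{12}$ be the strict transforms of the fibers of $p_2$
through the points of $\Sigma$. Each of these fibers contains exactly one point
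of $\Sigma$, so
\[
W \equiv (g-1)[O,0] + \Phi_1 + \cdots + \Phi_{12}
\qquad\text{and}\qquad (W \cdot \Phi_i) = g-2 > 0 .
\]
Since $[O,0]$ is nef, so is $W$. Thus $K_X$ is nef and big, which completes the
proof of the theorem.
\end{proof}

\begin{Corollary}
\label{cor:all:genera}
We have $Q(g) \geq \lceil (g+1)/2 \rceil$ for all $g \geq 3$.
\end{Corollary}

\begin{proof}
For odd $g$ use Proposition~\ref{prop:odd}. For $g = 4$ and $g = 6$ use
Propositions~\ref{prop:four} and \ref{prop:six}. All other cases are covered by
Theorem~\ref{thm:main}.
\end{proof}

\begin{Corollary}
\label{cor:base}
Let $g \geq 8$ be even and let $b \geq 0$. Then \textup{(X)} holds for all
non-isotrivial fibrations of genus $g$ over curves of genus $b$ if and only if
$b = 0$.
\end{Corollary}

\begin{proof}
The case $b = 0$ is Xiao's theorem \cite{XiPencil}, and the case $b = 1$ is
Theorem~\ref{thm:main}. For $b \geq 2$, take $f : X \to B$ as in that theorem, and
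a double cover $B' \to B$ branched at $2b-2$ points over which $f$ is smooth.
Then $B'$ has genus $b$, and $f' : X \times_B B' \to B'$ is a non-isotrivial
fibration of genus $g$. By Lemma~\ref{lem:forms}, $q_{f'} \geq q_f = g/2+1$.
\end{proof}

\begin{Corollary}
\label{cor:slope}
The inequality \textup{(BS)} fails in every even genus $g \geq 8$.
\end{Corollary}

\begin{proof}
The fibration of Theorem~\ref{thm:main} is relatively minimal, and
$q_f = g/2+1 < g-1$. Its base is elliptic, so $K_{X/B}^2 = K_X^2$ and
$\chi_f = \chi(\OO_X)$. Hence
\[
\frac{K_{X/B}^2}{\chi_f} = 8 + \frac{4}{g-2} < 8 + \frac{8}{g-2}
= \frac{4(g-1)}{g-q_f}. \qedhere
\]
\end{proof}

\begin{Example}
The first few surfaces have the following invariants:
\[
\begin{array}{c|ccccc}
g & 8 & 10 & 12 & 14 & 16 \\ \hline
q_f & 5 & 6 & 7 & 8 & 9 \\
K_X^2 & 156 & 204 & 252 & 300 & 348 \\
\chi(\OO_X) & 18 & 24 & 30 & 36 & 42
\end{array}
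\]
When $g \equiv 4 \pmod 6$, the fibers have very simple equations. Let
$\varphi$ be a polynomial of odd degree $d$ with simple roots and
$\varphi(\pm 1) \neq 0$. Take $Z = \{ \varphi(y) = 0 \}$ and
$A = \frac{3(d+1)}{2}\,O$. Then $g = 3d+7$, and the fiber over a general point $b$
is the smooth model of
\[
y^2 = x^3+1, \qquad v^2 = x\,\varphi(y), \qquad z^2 = x(y-t),
\]
where $t = y(2b)$.
\end{Example}

\bigskip
\end{document}
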